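\documentclass[10pt,final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\ord}{ord}
\begin{document}
\begin{frontmatter}
\title{Complete Lists of Closed-Form Solutions of Nonlinear ODE Systems:
Applications to Coupled Non-Integrable mKdV Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das recently constructed exponential series solutions of nonlinear ODE systems. For a non-integrable three-component mKdV system, he summed the series to rational functions under three parameter restrictions. We replace such sufficient conditions by necessary and sufficient ones, and we enlarge the class of solutions from rational functions of an exponential to all functions meromorphic in the plane. First, for a class of KdV-type systems of arbitrary order with $m$ components and a homogeneous nonlinearity, we give a finite algebraic test which guarantees that every nonconstant meromorphic solution is a constant vector times a scalar function. Almost every system of the class passes the test. For almost every $m$-component mKdV system, the series is rational on exactly $(3^m-1)/2$ lines of initial coefficients and has no meromorphic continuation off these lines. Second, the system of Das fails the test, and we treat it by a different argument. For every wave speed, and with no boundary condition, we determine all its meromorphic travelling waves with nonzero third component. It follows that, when the initial coefficients are nonzero, his three restrictions are the only ones. We also classify all meromorphic waves of the cyclically symmetric version of the system. Finally, we construct bounded elliptic waves of the original system which have zero third component and whose other two components are not proportional.\\
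\textit{\textbf{Keywords:} exact solutions, rational generating functions, meromorphic solutions, Nevanlinna theory, coupled mKdV equations.}
\end{abstract}
\end{frontmatter}

\section{Introduction}
Solutions that approach an equilibrium have been expanded in powers of exponentials since the work of Lyapunov and Poincar\'e. Such an expansion gives an exact solution whenever it can be summed. Das generated these series by a modified method of variation of parameters (MMVP), first for scalar equations \cite{Das0} and then for systems \cite{Das}. Motivated by \cite{Zem}, he summed them by requiring the multiplicative inverse of each component to terminate or to become geometric. His non-integrable example, which he attributes to \cite{Waz}, is
\begin{equation}\label{pde}
\begin{aligned}
u_t+u_{xxx}+6u^2u_x+3uvw_x&=0,\\
v_t+v_{xxx}+6v^2u_x+3vwu_x&=0,\\
w_t+w_{xxx}+6w^2w_x+3uwv_x&=0.
\end{aligned}
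\end{equation}
The series has three free initial coefficients, all taken to be nonzero. It is summed in \cite{Das} when they are proportional to $(1,1,1)$, $(2,2,-1)$ or $(1,6,2)$.

That procedure says nothing about other initial coefficients, since the series could be a rational function of high degree. It also does not reach periodic waves or waves on a nonzero background. We therefore ask exactly when the series has a closed form, and which other closed-form waves exist. We take \emph{closed form} to mean meromorphic in $\CC$. This covers rational functions, rational expressions in any number of exponentials, and elliptic functions.

The main existing tool for such questions is Eremenko's theorem \cite{Ere,CMNW}. It concerns autonomous scalar equations with a single top-degree term and finitely many Laurent solutions with a pole. It does not apply to \eqref{pde}, whose Laurent solutions contain free coefficients. Some equations outside this class have been treated individually \cite{CNW,HW}. The closest work is that of Meng and Halburd \cite{MH}, who found all meromorphic solutions of a three-dimensional Lotka--Volterra system. The travelling waves of \eqref{pde} form a system of dimension nine. We know of no earlier classification for it, or for general coupled KdV-type systems.

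Section \ref{gen} treats general systems; its main results are Theorem \ref{thmA} and Corollary \ref{corA}. Section \ref{aux} provides the estimates needed when the hypotheses of that theorem fail. Section \ref{app} contains the classification for \eqref{pde} (Theorem \ref{thmB} and Corollary \ref{corB}), the non-proportional elliptic waves, and the cyclic system. Section \ref{com} compares the approach with others, Section \ref{lim} states its advantages and limitations, and Section \ref{con} concludes.

\section{Closed-form solutions of higher order nonlinear systems}\label{gen}
\subsection{The system and its series solution}
Consider
\begin{equation}\label{sys}
P(D)\y+M(\y)\y'=0,\qquad D=\frac{d}{d\xi},\qquad \y(\xi)\in\CC^m,\quad m\ge2 .
\end{equation}
Here $P$ is a monic scalar polynomial of degree $n\ge2$ with $P(0)=0$. The entries of the $m\times m$ matrix $M$ are homogeneous polynomials of degree $d\geq1$, and we assume that $p=(n-1)/d$ is an integer. Coupled KdV and mKdV waves correspond to $P(D)=D^3-\kappa D$ with $d=1$ and $d=2$. Put
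\[
g(\y)=M(\y)\y .
\]
If $g(c)=\lambda c$ with $c\ne0$, then $\y=fc$ solves \eqref{sys} exactly when
\begin{equation}\label{scal}
P(D)f+\lambda f^df'=0 .
\end{equation}

Let $\sigma\ne0$ be a root of $P$ such that $P((1+kd)\sigma)\neq0$ for all $k\ge1$, and let $\zeta=e^{\sigma\xi}$. Write $M(\y)=\widehat M(\y,\dots,\y)$ with $\widehat M$ multilinear. Starting from $c\zeta$, the MMVP produces
\begin{equation}\label{ser}
\y_c=\sum_{k\ge0}y_k\zeta^{1+kd},\qquad y_0=c,
\end{equation}
where
\[
P((1+kd)\sigma)\,y_k=-\sigma\sum_{k_0+\dots+k_d=k-1}(1+k_0d)\,\widehat M(y_{k_1},\dots,y_{k_d})\,y_{k_0}.
\]
This is the only formal solution of the form \eqref{ser}. The recursion gives $|y_k|\le C\sum|y_{k_0}|\cdots|y_{k_d}|$ with $C$ independent of $k$. Hence $\sum|y_k|s^k$ is majorized by the analytic solution $Z(s)$ of $Z=|c|+CsZ^{d+1}$, and \eqref{ser} converges for small $|\zeta|$.

If $P(D)=D^3-\sigma^2D$ and $g(c)=\lambda c$, then
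\begin{equation}\label{sol}
\y_c=c\,\zeta\,(1+\beta\zeta^d)^{-2/d},\qquad \beta=\frac{\lambda}{2\sigma^2(d+1)(d+2)} .
\end{equation}
Indeed, the scalar factor $f$ satisfies $f'^2=\sigma^2(f^2-4\beta f^{d+2})$, and hence \eqref{scal}.

\subsection{Behaviour at a pole}
Write $[k]_n=k(k-1)\cdots(k-n+1)$. From now on $t=\xi-\xi_0$ denotes a local coordinate.

\begin{definition}
System \eqref{sys} is \emph{nondegenerate} if $g$ vanishes only at the origin. A \emph{balance} is a vector $b\ne0$ with $g(b)=\lambda_0b$, where $\lambda_0=[-p]_n/p$. For a balance $b$, the matrix
\[
K_b(k)=[k]_nI+(k+p)M(b)-p\,g'(b)
\]
maps the line $\CC b$ into itself. Let $\Delta_b(k)$ be the determinant of the induced map on $\CC^m/\CC b$. The balance is \emph{nonresonant} if $\Delta_b(k)\neq0$ for all integers $k>-p$.
\end{definition}

The polynomial $\Delta_b$ is monic, so nonresonance is a finite check. These notions come from the Kovalevskaya--Painlev\'e test; see for instance \cite{Chi}. We impose no condition along $\CC b$, so the Laurent series may contain free coefficients.

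\begin{lemma}\label{rigid}
Let $\y$ be a meromorphic solution of \eqref{sys}.
\begin{enumerate}
\item[(a)] If the system is nondegenerate, every pole of $\y$ has order $p$.
\item[(b)] If $\y=bt^{-p}+O(t^{1-p})$ at some point, with $b\ne0$, then $b$ is a balance. If $b$ is nonresonant, then $\y=fb$ for a scalar meromorphic function $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a pole of order $j$ with leading vector $b$, the two terms of \eqref{sys} begin with $[-j]_nb\,t^{-j-n}$ and $-jg(b)t^{-(d+1)j-1}$. This gives (a) and the first assertion of (b).

Write $\y=fb+z$, with $z$ in a fixed complement of $\CC b$. Then $f=t^{-p}(1+O(t))$. Suppose that $z\not\equiv0$, so that $z=\eta t^k+O(t^{k+1})$ with $k>-p$ and $\eta\notin\CC b$. Let $E(\y)$ be the left side of \eqref{sys}. Terms nonlinear in $z$ carry an additional factor $t^{k+p}$, so
\[
E(\y)-E(fb)=\bigl([k]_n\eta+kM(b)\eta-p(M'(b)\eta)b\bigr)t^{k-n}+O(t^{k-n+1}).
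\]
Since $g'(b)\eta=M(b)\eta+(M'(b)\eta)b$, the bracket equals $K_b(k)\eta$. The left side takes values in $\CC b$. Hence $\Delta_b(k)=0$, a contradiction.
\end{proof}

\subsection{Classification and the summability criterion}
To exclude solutions without poles, we use a mean-square form of Rosenbloom's variance argument \cite{Ros}.

\begin{lemma}\label{entire}
Every entire solution of a nondegenerate system \eqref{sys} is constant.
\end{lemma}
\begin{proof}
Let $\y=\sum h_k\xi^k$ be a nonconstant entire solution. Let $\|\cdot\|$ be the normalized $L^2$ norm on $|\xi|=e^s$, $s\ge0$. Put
\[
F(s)=\|\y\|^2=\sum|h_k|^2e^{2ks},\qquad \nu=\frac{F'}{2F}.
\]
Parseval's identity gives $\|\xi\y'-\nu\y\|^2=\nu'F/2$, so $\nu$ is positive and nondecreasing. Because $P(0)=0$, it also gives $\|\xi P(D)\y\|^2\le CF^{(2n)}$.

For a positive nondecreasing $G$ and $\varepsilon>0$, the function $G'/G^{1+\varepsilon}$ is integrable on $[0,\infty)$. Apply this to $\nu$ with $\varepsilon=1$, and to $F,\dots,F^{(2n-1)}$ with $(1+\varepsilon)^{2n}=3/2$. We obtain a sequence $s\to\infty$ along which $\nu'=o(\nu^2)$ and $F^{(2n)}\le F^{3/2}$.

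The equation can be written as
\[
\nu g(\y)=-M(\y)(\xi\y'-\nu\y)-\xi P(D)\y ,
\]
and nondegeneracy gives $|g(\y)|\ge c_0|\y|^{d+1}$ with $c_0>0$. Divide by $|\y|^d$ and take the $L^2$ norm over the set where $|\y|^2\ge F/2$. This set carries at least half of $\|\y\|^2$, so
\[
c_0\nu\sqrt{F/2}\le o(\nu)\sqrt F+O(F^{3/4-d/2}).
\]
This is impossible, since $F\to\infty$, $\nu\ge\nu(0)>0$ and $d\ge1$.
\end{proof}

\begin{theorem}\label{thmA}
\begin{enumerate}
\item[(a)] Suppose that \eqref{sys} is nondegenerate and that all its balances are nonresonant. Then its nonconstant meromorphic solutions are exactly the functions $fb$, where $b$ is a balance and $f$ is a nonconstant meromorphic solution of \eqref{scal} with $\lambda=\lambda_0$.
\item[(b)] Fix $P$, $m$ and $d$. For almost every choice of the real or complex coefficients of $M$, the hypotheses of (a) hold and the balances span exactly $((d+1)^m-1)/d$ distinct lines.
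\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Lemmas \ref{entire} and \ref{rigid}.

For (b), let $\mathcal U$ be the set of nondegenerate $M$. It is the complement of the zero set of the resultant of $g$, so it is connected and of full measure. On compact subsets of $\mathcal U$, the balances are bounded and bounded away from zero. Thus the analytic set of pairs $(M,b)$ projects properly to $\mathcal U$. By the proper mapping theorem, each of the conditions
\[
\det(g'(b)-\lambda_0I)=0,\qquad\quad \Delta_b(k)=0\quad(k>-p\text{ a fixed integer}),
\]
imposed on at least one balance, defines an analytic subset of $\mathcal U$. A proper analytic subset is null, and so is its set of real points. It therefore suffices to find one $M\in\mathcal U$ outside these countably many subsets.

For a linear form $l$, take
\[
M_\varepsilon(\y)\eta=\operatorname{diag}(y_1^d,\dots,y_m^d)\,\eta+\varepsilon\, l(\y)^{d-1}\bigl(l(\y)\eta-l(\eta)\y\bigr),
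\]
where $y_1,\dots,y_m$ are the components of $\y$. Then $g(\y)=(y_1^{d+1},\dots,y_m^{d+1})$ for every $\varepsilon$. There are finitely many balances, and $g'(b)-\lambda_0I$ is diagonal with entries $-\lambda_0$ or $d\lambda_0$. Choose $l$ nonzero at every balance. On $\CC^m/\CC b$, the perturbation adds $\varepsilon(k+p)l(b)^dI$ to $K_b(k)$. So for each $k>-p$, $\Delta_b(k)$ is a nonconstant polynomial in $\varepsilon$. All but countably many $\varepsilon$ give the required $M$.

For almost every $M$, the system $g(b)=\lambda_0b$ thus has only simple solutions, and none at infinity. By B\'ezout's theorem it has $(d+1)^m$ solutions. One is the origin, and the others lie $d$ to a line. This last step is the usual count of tensor eigenvectors \cite{CS}.
\end{proof}

\begin{corollary}\label{corA}
Let $P(D)=D^3-\sigma^2D$ with $\sigma\ne0$, and let $d\in\{1,2\}$. Under the hypotheses of Theorem \ref{thmA}(a), the following are equivalent for $c\ne0$:
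\begin{enumerate}
\item[(i)] $\y_c$ is rational in $\zeta$;
\item[(ii)] $\y_c$ continues meromorphically to the $\xi$-plane;
\item[(iii)] $g(c)\in\CC c$.
\end{enumerate}
The sum is then \eqref{sol}. For almost every $M$, these $c$ fill exactly $2^m-1$ lines if $d=1$ and $(3^m-1)/2$ lines if $d=2$.
\end{corollary}
\begin{proof}
Clearly (i) implies (ii). Under (ii), Theorem \ref{thmA} places all values of $\y_c$, and hence $c$, on the line of a balance. Formula \eqref{sol} shows that (iii) implies (i).
\end{proof}

The first correction in \eqref{ser} is a nonzero multiple of $g(c)$. For these systems, that single term decides whether the series has a closed form.

\section{Entire auxiliary functions}\label{aux}
System \eqref{pde} satisfies neither hypothesis of Theorem \ref{thmA}(a). The main difficulty comes from points where only one component has a pole. We handle them with auxiliary functions of small growth, a strategy also used in \cite{HW,MH}.

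We use the Nevanlinna functions $m(r,f)$, $N(r,f)$ and $T(r,f)$, and the following facts from \cite{Hay}.
\begin{itemize}
\item $T(r,1/f)=T(r,f)+O(1)$ for $f\not\equiv0$.
\item $T(r,f)/\log r\to\infty$ unless $f$ is rational.
\item (Borel's lemma.) A continuous nondecreasing unbounded function $T$ satisfies $T(s+1/T(s))\le2T(s)$ for arbitrarily large $s$.
\end{itemize}
The next lemma is a simple variant of the standard pointwise estimates for logarithmic derivatives \cite{Gun}.

\begin{lemma}\label{circ}
Let $\mathcal F$ be a finite family of meromorphic functions, not all constant. Put $T(r)=\sum_{f\in\mathcal F}T(r,f)$ and $\Lambda=rT(r)$. There is a sequence $r\to\infty$ such that, on $|\xi|=r$, each nonzero $f\in\mathcal F$ has no zeros or poles and satisfies $|f'|\le\Lambda^5|f|$.
\end{lemma}
\begin{proof}
Take a large $s$ from Borel's lemma, and put $\delta=1/(3T(s))$ and $R=s+2\delta$. Let $q$ be the total number of zeros and poles of the nonzero members in $|\xi|\le R$. Then $q\log(1+\delta/R)\le4T(s)+O(1)$, so $q=O(sT(s)^2)$. Choose $r\in[s,s+\delta]$ at distance at least $\delta/(2q+2)$ from the moduli of all these points. On $|\xi|=r$, the differentiated Poisson--Jensen formula gives
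\[
\Bigl|\frac{f'}{f}\Bigr|\le\frac{2R}{(R-r)^2}\bigl(m(R,f)+m(R,1/f)\bigr)+\sum_{|a|<R}\frac2{|\xi-a|}=O(s^2T(s)^5),
\]
where $a$ runs over the zeros and poles of $f$. The right side is at most $\Lambda^5$ for large $s$.
\end{proof}

\begin{definition}
Along this sequence, or a subsequence, we write $A\lesssim B$ if there is a constant $K$ such that $A\le\Lambda^KB$ for all large $r$.
\end{definition}

For $f\in\mathcal F$ we have $T(r,f')\le2T(r,f)+O(\log\Lambda)$ along the sequence. Moreover,
\begin{equation}\label{rat}
T(r)=O(\log\Lambda)\text{ along the sequence}\quad\Longrightarrow\quad\text{every member of $\mathcal F$ is rational},
\end{equation}
because the hypothesis forces $T(r)=O(\log r)$ along the sequence.

\begin{lemma}\label{iso}
Let $f$ and $h$ be meromorphic, with $fh\not\equiv0$ and
\[
f'''-\kappa f'+6f^2f'+fh=0 .
\]
Suppose that every pole of $f$ is simple and is not a pole of $h$. Let $\mathcal F$ contain $f,f',f''$, and put $\mu_f=\max_{|\xi|=r}|f|$ on the circles of Lemma \ref{circ}. Then:
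\begin{enumerate}
\item[(a)] $\mu_f^2\lesssim1+\max_{|\xi|=r}|ff'|$;
\item[(b)] if $\mu_f\lesssim1$, then $T(r,f)=O(\log\Lambda)$;
\item[(c)] if $f$ is rational, then $f$ is unbounded at infinity.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $J=f''-\kappa f+2f^3$. Then
\[
-fh=J',\qquad -f^2h=\bigl(ff''-\tfrac12f'^2-\tfrac\kappa2f^2+\tfrac32f^4\bigr)' .
\]
So $fh$ and $f^2h$ have no residues. At a pole of $f$, the first fact gives $h=O(t)$, and the second then gives $h=O(t^2)$. Hence $J$ is entire, and $J'\not\equiv0$ vanishes at every pole of $f$.

(a) On the circle, $|J-2f^3|\lesssim\mu_f$ and $|J'|\lesssim\mu_f(1+|ff'|)$. Since $J$ is entire, $\max|J|\le|J(0)|+r\max|J'|$. Thus $\mu_f^3\lesssim\mu_f(1+\max|ff'|)$ whenever $\mu_f\ge1$.

(b) Now $|J'|\lesssim1$ on the circle, so $N(r,f)\le N(r,1/J')\le T(r,J')+O(1)=O(\log\Lambda)$. Also $m(r,f)=O(\log\Lambda)$.

(c) Otherwise $J$ is a bounded entire function, and $J'\equiv0$.
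\end{proof}

\section{Applications}\label{app}
In this section $\kappa\in\CC$ is arbitrary, and $\varphi,\psi$ denote solutions of
\begin{equation}\label{mkdv}
\varphi'''-\kappa\varphi'+6\varphi^2\varphi'=0 .
\end{equation}
The nonconstant solutions are those of $\varphi'^2=-\varphi^4+\kappa\varphi^2+C_1\varphi+C_2$, with $C_1,C_2$ arbitrary. They are the classical elliptic functions of order two and their degenerations.

We write $[k]=k(k-1)(k-2)$, which is divisible by $6$ for every integer $k$. For meromorphic $f\not\equiv0$, at every point,
\begin{equation}\label{L}
Lf:=\frac{f'''-\kappa f'}{f}=[\ord f]\,t^{-3}+O(t^{-2}),
\end{equation}
where $\ord f$ is the order of vanishing, negative at a pole.

\subsection{Example 1: the non-integrable system \eqref{pde}}
Travelling waves of \eqref{pde} with speed $\kappa$ satisfy
\begin{equation}\label{ode}
\begin{aligned}
u'''-\kappa u'+6u^2u'+3uvw'&=0,\\
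v'''-\kappa v'+6v^2u'+3vwu'&=0,\\
w'''-\kappa w'+6w^2w'+3uwv'&=0 .
\end{aligned}
\end{equation}
The reduced system in \cite{Das} takes this form after its fields are divided by its parameter $\alpha$. The system is degenerate, since $g(0,1,0)=0$. The balance $(i,0,0)$ is resonant, with $\Delta(k)=[k]^2$.

\begin{theorem}\label{thmB}
Every meromorphic solution $(u,v,w)$ of \eqref{ode} with $w\not\equiv0$ is constant or has one of the following forms:
\begin{enumerate}
\item[(i)] $\sqrt{2/3}\,(1,1,1)\,\varphi$, \quad $3^{-1/2}(2,2,-1)\,\varphi$ \quad or \quad $7^{-1/2}(1,6,2)\,\varphi$;
\item[(ii)] $(\varphi,\,v_0,\,-2v_0)$, with $v_0$ constant;
\item[(iii)] $(\varphi,\,0,\,\psi)$;
\item[(iv)] $(0,\,\chi,\,\psi)$, with $\chi'''=\kappa\chi'$.
\end{enumerate}
Conversely, all of these are solutions.
\end{theorem}

\begin{proof}
The converse follows by substitution. If $v\equiv0$ or $u\equiv0$, we obtain (iii) or (iv). So let $uvw\not\equiv0$. The system becomes
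\begin{align}
2uu'+vw'&=-\tfrac13Lu,\label{E1}\\
(2v+w)u'&=-\tfrac13Lv,\label{E2}\\
2ww'+uv'&=-\tfrac13Lw.\label{E3}
\end{align}
If $u$ is constant, so is $w$, by \eqref{E1}. If $w$ is constant, so is $v$, by \eqref{E3}. If $v$ is constant, then \eqref{E2} shows that $u$ is constant or $w=-2v$. A solution with a constant component is therefore constant or of type (ii). Assume from now on that $u,v,w$ are all nonconstant.

\medskip\noindent\textbf{Local analysis.}
By \eqref{L}, the right sides of \eqref{E1}--\eqref{E3} are $O(t^{-3})$ at every point.

Suppose that $u$ has a multiple pole. Then $2v+w$ is holomorphic there, by \eqref{E2}. By \eqref{E1}, $vw'\sim-2uu'$ has a pole of order at least five. Hence $w$ has a pole, $v\sim-w/2$ and $ww'\sim4uu'$, so that $w^2\sim4u^2$. The leading terms on the left of \eqref{E3} must also cancel, which gives $u\sim4w$. These two relations are incompatible.

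Suppose that $w$ has a multiple pole. By \eqref{E3}, $uv'$ has a pole of order at least five, so $v$ has a pole. Then $vw'$ has a pole of order at least four, contrary to \eqref{E1}.

Thus $u$ and $w$ have only simple poles, and $uv'$ and $vw'$ are $O(t^{-3})$. At a pole of $u$ or $w$, the function $v$ therefore has at most a simple pole. Let $A,B,C$ be the residues of $u,v,w$ at such a point. The coefficients of $t^{-3}$ give
\begin{equation}\label{res}
[\ord u]=6A^2+3BC,\qquad[\ord v]=3A(2B+C),\qquad[\ord w]=6C^2+3AB .
\end{equation}
It is impossible that exactly one residue vanishes:
\begin{itemize}
\item if only $A$ vanishes, the second equation reads $-6=0$;
\item if only $B$ vanishes, then $A^2=C^2=-1$ and $[\ord v]=\pm3$;
\item if only $C$ vanishes, then $AB=-1$ and $[\ord w]=-3$.
\end{itemize}
The last two contradict divisibility by $6$. This leaves two cases. We shall need no information about points where $v$ alone has a pole.

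\medskip\noindent\textbf{Case 1. The three components have a common pole.}
Write $(A,B,C)=ia$. By \eqref{res},
\begin{equation}\label{amp}
2a_1^2+a_2a_3=a_1(2a_2+a_3)=2a_3^2+a_1a_2=2 .
\end{equation}
Put $X=a_1/a_3$ and $Y=a_2/a_3$. The second equality gives $XY=2-X$. The first then gives
\[
0=2X^3+X^2-5X+2=(X-1)(X+2)(2X-1).
\]
Hence $a$ is, up to sign, one of the three vectors in (i).

It remains to check nonresonance. Put $(\rho_1,\rho_2,\rho_3)=(a_1^2,a_1a_2,a_3^2)$. In the coordinates $(u/a_1,v/a_2,w/a_3)$, equation \eqref{amp} gives
\begin{equation}\label{K}
K_{ia}(k)=[k]I+6\begin{pmatrix}
1+\rho_1-k\rho_1&1-\rho_1&-k(1-\rho_1)\\
-k&1+\rho_2&1-\rho_2\\
1-\rho_3&-k(1-\rho_3)&1+\rho_3-k\rho_3
\end{pmatrix}.
\end{equation}
The invariant line is now spanned by $(1,1,1)$. To pass to the quotient, subtract the first row from the other two, and delete the first row and column. This gives
\[
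\Delta(k)=\det\begin{pmatrix}
[k]+6(\rho_1+\rho_2)&6\bigl(1-\rho_2+k(1-\rho_1)\bigr)\\
-6\bigl(1-\rho_1+k(1-\rho_3)\bigr)&[k]+6\bigl(1+\rho_3+k(1-\rho_1-\rho_3)\bigr)
\end{pmatrix}.
\]
For the three vectors we find:
\[
\begin{array}{c|c|l}
\text{direction}&(\rho_1,\rho_2,\rho_3)&\Delta(k)\\ \hline
(1,1,1)&(2/3,\,2/3,\,2/3)&([k]+8)([k]+10-2k)+4(k+1)^2\\
(2,2,-1)&(4/3,\,4/3,\,1/3)&([k]+16)([k]+8-4k)-4(k+1)(2k-1)\\
(1,6,2)&(1/7,\,6/7,\,4/7)&([k]+6)\bigl([k]+\frac{66+12k}{7}\bigr)+\frac{108}{49}(6k+1)(k+2)
\end{array}
\]
The first and third polynomials are positive at all integers $k\ge0$. The second takes the values $132,\,56,\,-36,\,-36,\,500$ at $k=0,\dots,4$. It is positive for $k\ge5$, where $[k]\ge12k$. By Lemma \ref{rigid}(b), the solution is of type (i).

\medskip\noindent\textbf{Case 2. No pole of $u$ or $w$ is a pole of another component.}
We show that this case does not occur. Lemma \ref{iso} applies to $(f,h)=(u,3vw')$ and to $(f,h)=(w,3uv')$. Let $\mathcal F$ consist of $u,v,w$, their first two derivatives, and
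\[
e_1=2v+w,\qquad e_2=u-4w .
\]
On the circles of Lemma \ref{circ}, the right sides of \eqref{E1}--\eqref{E3} are $\lesssim1$ in modulus.

Put $\mu=\max(\mu_u,\mu_w)$. We claim that $\mu\lesssim1$. If not, pass to a subsequence on which $\log\mu/\log\Lambda\to\infty$. By Lemma \ref{iso}(a), each circle contains a point where $|uu'|\gtrsim\mu^2$ or $|ww'|\gtrsim\mu^2$. All estimates in the proof of the claim are taken at this point.

If $|ww'|\gtrsim\mu^2$, then $|w'|\gtrsim\mu$, and \eqref{E3} gives $|v|\gtrsim|v'|\gtrsim\mu$. Hence $|vw'|\gtrsim\mu^2$, and \eqref{E1} gives $|uu'|\gtrsim\mu^2$. So in either alternative $|uu'|\gtrsim\mu^2$, and $|u'|\gtrsim\mu$.

Equation \eqref{E2} now gives $|e_1'|\lesssim|e_1|\lesssim1/\mu$. Substituting $v=(e_1-w)/2$ in \eqref{E1} and \eqref{E3}, we obtain
\begin{equation}\label{two}
|4uu'-ww'|\lesssim1,\qquad|e_2w'|\lesssim1 .
\end{equation}
The first inequality gives $|ww'|\gtrsim\mu^2$ and $|w'|\gtrsim\mu$. The second then gives $|e_2'|\lesssim|e_2|\lesssim1/\mu$. Since $u=4w+e_2$, it follows that $|uu'-16ww'|\lesssim1$. Together with \eqref{two}, this yields $63|ww'|\lesssim1$. So $\mu^2\lesssim1$, a contradiction, and the claim is proved.

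By Lemma \ref{iso}(b), $T(r,u)$ and $T(r,w)$ are $O(\log\Lambda)$. Equation \eqref{E1} expresses $v$ rationally in $u,u',u''',w'$. The same bound therefore holds for $v$, and then for all of $\mathcal F$. By \eqref{rat}, $u,v,w$ are rational.

The right sides of \eqref{E1}--\eqref{E3} now tend to zero at infinity, and $u$ is unbounded there by Lemma \ref{iso}(c). Equation \eqref{E2} gives $2v+w\to0$. Equation \eqref{E1} shows that $vw'\sim-2uu'$ is unbounded. Hence $w$ is unbounded, $v\sim-w/2$ and $w^2\sim4u^2$. Equation \eqref{E3} gives $u\sim4w$, which is again a contradiction.
\end{proof}

\begin{corollary}\label{corB}
Let $\kappa=\sigma^2\neq0$, and let $c=(c_1,c_2,c_3)$ with $c_3\ne0$. The series \eqref{ser} for \eqref{ode} is rational in $\zeta$ if and only if $c_1c_2=0$ or $c$ is proportional to $(1,1,1)$, $(2,2,-1)$ or $(1,6,2)$. For every other such $c$, it has no meromorphic continuation to the $\xi$-plane.
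\end{corollary}
\begin{proof}
If $c_1c_2c_3\ne0$, all components of $\y_c$ are nonconstant, so a meromorphic continuation must be of type (i). On the three lines, the sum is \eqref{sol}. Put $S_j=c_j\zeta/(1+c_j^2\zeta^2/(4\sigma^2))$. By uniqueness of the series, the sum is $(S_1,0,S_3)$ if $c_2=0$ and $(0,c_2\zeta,S_3)$ if $c_1=0$.
\end{proof}

The three solutions in \cite{Das} are the members of (i) in which $\varphi$ is a translate of $\pm\sigma\operatorname{sech}\sigma\xi$. Family (i) also contains periodic waves, such as $\varphi=\sigma\operatorname{dn}(\sigma\xi,k)$ with $\kappa=\sigma^2(2-k^2)$. It contains waves on a background as well, such as $\varphi=\rho-4\rho/(1+4\rho^2\xi^2)$ with $\kappa=6\rho^2$.

The invariant plane $w=0$ behaves differently. Besides $(\varphi,\varphi,0)$, it carries coupled waves whose components are not proportional.

\begin{proposition}\label{new}
Let $\tau\in\CC$ and $\kappa=8+9\tau$. Let $z$ be a nonconstant solution of
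\[
z'^2=-z\,q(z),\qquad q(z)=z^3+4z^2-(2+9\tau)z+\tau(1+5\tau).
\]
Then
\[
u=1+z,\qquad v=\frac{5\tau}{z}-\frac{5\tau(1+5\tau)}{2z^2},\qquad w=0
\]
is a meromorphic solution of \eqref{ode}. For $0<\tau<1$, one can choose $z$ so that the solution is real, bounded and periodic on the real axis.
\end{proposition}
\begin{proof}
Differentiating the equation for $z$ gives $z'''=(2+9\tau-12z-6z^2)z'=(\kappa-6u^2)u'$. This is the first equation of \eqref{ode}, and the third is trivial.

Write $v=\beta z^{-1}+\alpha z^{-2}$, with $\beta=5\tau$ and $\alpha=-\frac52\tau(1+5\tau)$. The equation for $z$ gives
\[
(z^{-1})''=-2+\frac{2+9\tau}{z}+\frac{3\alpha}{5z^2},\qquad
(z^{-2})''=-2-\frac{12}z+\frac{8+36\tau}{z^2}+\frac{2\alpha}{z^3}.
\]
Therefore
\[
v''-\kappa v=-2(\alpha+\beta)+\frac{6\beta^2}{z}+\frac{6\alpha\beta}{z^2}+\frac{2\alpha^2}{z^3}.
\]
The derivative of the right side is $-6v^2u'$, which gives the second equation.

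For $0<\tau<1$ we have $q(0)>0$ and $q(\tau)=\tau^3-\tau<0$. So $q$ has one negative root and two simple roots $0<z_1<\tau<z_2$. There is a real periodic solution oscillating between $z_1$ and $z_2$, and it stays away from zero.
\end{proof}

\subsection{Example 2: the cyclic system}
Replace $6v^2u'$ in \eqref{ode} by $6v^2v'$. The result is the system
\begin{equation}\label{cyc}
u'''-\kappa u'+6u^2u'+3uvw'=0\qquad\text{and its cyclic permutations in }(u,v,w).
\end{equation}
If $g(u,v,w)=0$, then $2u^3=2v^3=2w^3=-uvw$. Multiplying these equalities gives $uvw=0$, and so $u=v=w=0$. Thus the system is nondegenerate. The balances on the coordinate axes are still resonant.

\begin{theorem}\label{thmC}
Up to cyclic permutation, the nonconstant meromorphic solutions of \eqref{cyc} are exactly the nonconstant triples
\[
\sqrt{2/3}\,(1,1,1)\,\varphi,\qquad3^{-1/2}(2,2,-1)\,\varphi,\qquad(\varphi,\psi,0).
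\]
For $\kappa=\sigma^2\ne0$, the series \eqref{ser} is rational if and only if $c_1c_2c_3=0$ or $c$ is proportional to $(1,1,1)$ or to a permutation of $(2,2,-1)$.
\end{theorem}
\begin{proof}
The listed triples are solutions. If one component vanishes identically, the other two decouple. If $uvw\not\equiv0$ and one component is constant, then all are. Assume therefore that all three are nonconstant. The system reads $2uu'+vw'=-Lu/3$, together with its cyclic permutations.

All poles are simple, by Lemma \ref{rigid}(a). The residues satisfy $[\ord u]=6A^2+3BC$ and its cyclic permutations. If only $A$ vanished, we would have $B^2=C^2=-1$ and $[\ord u]=\pm3$. By symmetry, each pole belongs to one component or to all three.

\medskip\noindent\textbf{Case 1. There is a common pole.}
Its residue vector $ia$ satisfies
\[
2a_1^2+a_2a_3=2a_2^2+a_3a_1=2a_3^2+a_1a_2=2 .
\]
Subtraction gives $(a_1-a_2)(2a_1+2a_2-a_3)=0$ and its cyclic permutations. If the $a_j$ were distinct, each would equal $\frac23(a_1+a_2+a_3)$, which is absurd. So we may take $a_1=a_2$, and then $a_3=a_1$ or $a_3=-a_1/2$.

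With $\rho_j=a_j^2$, formula \eqref{K} holds after the second row of the displayed matrix is replaced by $(-k(1-\rho_2),\,1+\rho_2-k\rho_2,\,1-\rho_2)$. The two determinants are
\[
([k]+8-4k)([k]+10-2k)+4(k+1)^2
\]
and
\[
([k]+16-8k)([k]+8-4k)-4(k+1)(2k-1).
\]
The first is positive at all integers $k\ge0$. The second takes the values $132,\,24,\,-36,\,-84,\,-12$ at $k=0,\dots,4$, and is positive for $k\ge5$. Lemma \ref{rigid}(b) gives the first two families.

\medskip\noindent\textbf{Case 2. There is no common pole.}
Lemma \ref{iso} applies to each component. Let $\mathcal F$ consist of $u,v,w$ and their first two derivatives, and put $\mu=\max(\mu_u,\mu_v,\mu_w)$. Suppose that $\log\mu/\log\Lambda\to\infty$ on a subsequence. By Lemma \ref{iso}(a) and symmetry, we may assume that $|uu'|\gtrsim\mu^2$ at a point of each circle. At this point $|vw'|\gtrsim\mu^2$, so $|w|\gtrsim|w'|\gtrsim\mu$ and $|ww'|\gtrsim\mu^2$. Repeating the step gives $|vv'|\gtrsim\mu^2$. The three ratios
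\[
\frac{vw'}{uu'},\qquad\frac{wu'}{vv'},\qquad\frac{uv'}{ww'}
\]
then tend to $-2$, although their product is $1$.

Hence $\mu\lesssim1$, and the solution is rational by Lemma \ref{iso}(b) and \eqref{rat}. By Lemma \ref{iso}(c), it behaves like $b\xi^j$ at infinity, with $j\ge1$ and $b\ne0$. The terms of degree $3j-1$ in \eqref{cyc} give $g(b)=0$, contrary to nondegeneracy. So this case does not occur.

The statement about the series follows as in Corollary \ref{corB}.
\end{proof}

\section{Comparison with other methods}\label{com}
The multiplicative inverse technique, like the tanh and exp-function methods, searches among expressions of a chosen shape or degree. When such a search fails, expressions of higher degree remain possible. Corollaries \ref{corA} and \ref{corB} exclude all degrees at once, together with every other meromorphic expression.

Some hypothesis is needed for such a conclusion, as the integrable example of \cite{Das} shows. After scaling, that example is
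\[
Q'''-\sigma^2Q'=3(Q^2Q'+Q'Q^2),\qquad Q=\begin{pmatrix}U&V\\W&U\end{pmatrix}.
\]
Every coefficient of its series is a multiple of a power of the initial matrix $C$. The scalar formula \eqref{sol} therefore gives $Q=\zeta C\,(I-\zeta^2C^2/(4\sigma^2))^{-1}$ for every $C$, which is the solution found in \cite{Das}. Theorem \ref{thmA}(b) shows that summability for all initial coefficients is confined to a null set of coupled mKdV systems.

Eremenko's argument \cite{Ere} obtains periodicity from the finiteness of the set of Laurent series. Lemma \ref{rigid} uses a single pole and allows free coefficients along the balance. In the Lotka--Volterra system of \cite{MH}, the logarithmic derivatives are affine functions of the unknowns, so for generic parameters they bound the unknowns directly. In \eqref{E1}--\eqref{E3} they bound only expressions such as $2uu'+vw'$, which can be small while $u$ is large. Lemma \ref{iso}(a) overcomes this by locating a point where the derivative is large too.

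\section{Advantages and limitations}\label{lim}
The approach has the following advantages.
\begin{enumerate}
\item It gives necessary and sufficient conditions, with no assumption on degree, growth or boundary values.
\item The test in Theorem \ref{thmA} is finite and algebraic, and applies to any number of components.
\item Degenerate and resonant systems can be treated without knowing any first integral of the coupled system.
\end{enumerate}
Its limitations are as follows.
\begin{enumerate}
\item The results concern meromorphic solutions. They do not exclude real solitary waves with branch points in the complex plane.
\item In \eqref{sys}, all components have the same linear part. For general $P$, the scalar equation \eqref{scal} must still be solved.
\item We have not classified the two-field reduction $w\equiv0$ of \eqref{ode}, which lies outside the setting of \cite{Das}. Proposition \ref{new} shows that its solutions include waves of a different kind.
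\end{enumerate}

\section{Conclusion}\label{con}
For almost every system \eqref{sys}, the nonconstant meromorphic solutions come from finitely many scalar reductions. For almost every coupled KdV or mKdV system in this class, the first correction term decides whether the exponential series has a closed form.

For the non-integrable system \eqref{pde}, every meromorphic travelling wave with three nonconstant components is a scalar mKdV wave multiplied by one of three fixed vectors. The three restrictions of \cite{Das} are therefore necessary as well as sufficient, and they also govern periodic waves and waves on a background. The cyclic system has four such vectors. The classification of meromorphic solutions of \eqref{ode} in the plane $w=0$ remains open.

\end{document}
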